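\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\law}{\mathcal{L}}

\title{Sharp chaos and contiguity for the supermarket model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supermarket model has $n$ queues with unit rate servers, fed by a Poisson stream of rate $\lambda n$, where $0<\lambda<1$. Every customer samples $d\ge2$ queues and joins a shortest of them.

We show that in equilibrium the total variation distance between the joint law of $r$ queue lengths and the limiting product law has exact order $r/n$, for all $1\le r\le n$. The law of the whole system and the product law are mutually contiguous. The bound $O(r/n)$ also holds uniformly in time for iid initial queue lengths with $2+\varepsilon$ moments, and we show that it can fail without an assumption on the tails.
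\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and a number $0<\lambda<1$. The supermarket model consists of $n$ single-server queues with independent exponential service times of mean 1, fed by one Poisson stream of rate $\lambda n$. An arriving customer draws a list of $d$ queues, independently and uniformly, and goes to the first queue of least length on the list.

Suppose that the initial lengths are iid with a law $\mu_0$ of finite mean, and let $v_0(k)=\mu_0([k,\infty))$. As $n\to\infty$, the proportion of queues of length at least $k$ at time $t$ converges in probability to $v_t(k)$, where $v_t(0)=1$ and
\begin{equation}\label{ode}
\frac{dv_t(k)}{dt}=\lambda\big(v_t(k-1)^d-v_t(k)^d\big)-\big(v_t(k)-v_t(k+1)\big),\qquad k\ge1;
\end{equation}
see \cite{vdk,mitz,graham}. For any $\mu_0$, the solution $v_t$ is the tail sequence of a law $\mu_t$ on $\ints_+$. The law $\pi$ with tails $\lambda^{(d^k-1)/(d-1)}$ is a fixed point. Graham \cite{graham} proved that a fixed number of queues are asymptotically independent, both on bounded time intervals and in equilibrium.

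Luczak and McDiarmid \cite{lm07} gave rates in total variation. In equilibrium, they showed that the distance from one queue length to $\pi$ lies between $\Omega(n^{-1})$ and $O(n^{-1}\ln^2n\,\ln\ln n)$. For $r$ queues they obtained $O(n^{-1}\ln^2n\,(2\ln\ln n)^{r+1})$, which is informative only for $r<\ln n/\ln\ln\ln n$. Under exponential moment assumptions on $\mu_0$ they proved two bounds uniform in time: $O(n^{-\varepsilon})$ for the distance from one queue to $\mu_t$, and $O(n^{-1}(\ln n)^{r+2})$ for the distance from $r$ queues to the product of their marginals.

Later work used Stein's method. For $d=2$, Ying \cite{ying} bounded the mean square error of the proportions in equilibrium. Gast \cite{gast} proved that expectations of smooth functions of the proportions have error $O(1/n)$, in a class of models that includes the equilibrium with $d=2$, and Gast and Van Houdt \cite{gvh} identified the $1/n$ term. Cohen and Huffman \cite{ch} give such bounds uniformly in time for finite state spaces. These results concern a fixed test function, and do not give the dependence on $r$.

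For interacting diffusions, Lacker \cite{lacker} discovered that the optimal rate for $r$ particles is $r/n$. This has been extended to Gibbs measures \cite{rw}, and uniformly in time when the interaction is small \cite{llf,al}. We know of no such result for the supermarket model. Here the interaction is not small, and the arrival rates to long queues degenerate doubly exponentially.

This paper determines the order of the distance for the supermarket model, for every $r$ and every $\lambda<1$.

Write $X_t=(X_t(1),\dots,X_t(n))$ for the vector of queue lengths, $\Pi$ for its stationary law, and $Y$ for a vector with law $\Pi$. These depend on $n$, and their laws are exchangeable. For $x\in\ints_+^n$, let $u(k,x)$ be the proportion of coordinates that are at least $k$. We write $\law(\cdot)$ for a law and $\dtv$ for total variation distance. Our assumption on the initial law is
\begin{equation}\label{tail}
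B:=\sum_{k\ge0}\sqrt{v_0(k)}<\infty .
\end{equation}
It holds whenever $\mu_0$ has a finite moment of some order greater than 2.

\subsection{Single queues}

We begin with one queue. In view of \cite{gast,gvh}, the point of the first theorem is its second part, which replaces $n^{-\varepsilon}$ by $n^{-1}$ and weakens the moment assumption.

\begin{theorem}\label{thm.single}
The distance $\dtv(\law(Y(1)),\pi)$ is $\Theta(1/n)$. If the initial lengths are iid and satisfy \eqref{tail}, then
\[\sup_{t\ge0}\dtv(\law(X_t(1)),\mu_t)=\Theta(1/n).\]
\end{theorem}

One might hope to drop \eqref{tail} altogether. This is not possible.

\begin{theorem}\label{thm.heavy}
For each $0<\gamma<1/(2d-2)$ there is a law $\mu_0$ with $v_0(k)=O(k^{-\gamma})$ such that, for iid initial lengths with this law,
\[\limsup_{n\to\infty}\ n\,\sup_{t\ge0}\dtv(\law(X_t(1)),\mu_t)=\infty.\]
\end{theorem}

We do not determine the critical tail exponent. The two theorems place it between $1/(2d-2)$ and $2$.

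\subsection{Collections of queues}

Our main result concerns $r$ queues in equilibrium.

\begin{theorem}\label{thm.main}
There are positive constants $c,C,n_0$, depending only on $\lambda$ and $d$, such that for all $n\ge n_0$ and $1\le r\le n$,
\[c\,\frac rn\ \le\ \dtv\big(\law(Y(1),\dots,Y(r)),\pi^{\otimes r}\big)\ \le\ C\,\frac rn .\]
For $r\ge2$ the same bounds hold with $\pi$ replaced by $\law(Y(1))$.
\end{theorem}

Thus $r$ queues are asymptotically independent in total variation if and only if $r=o(n)$. When $r=n$ the distance does not tend to 0, but the two laws still have the same asymptotically negligible events.

\begin{theorem}\label{thm.contig}
For any sets $E_n\subseteq\ints_+^n$, we have $\Pi(E_n)\to0$ if and only if $\pi^{\otimes n}(E_n)\to0$. In particular, $\limsup_n\dtv(\Pi,\pi^{\otimes n})<1$.
\end{theorem}

For example, the two-point concentration of the maximum queue length, proved in \cite{lm06}, corresponds in this way to an elementary fact about iid variables.

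Finally we follow the system from time 0. For iid initial lengths with law $\mu_0$, put
\[D_r(t)=\dtv\big(\law(X_t(1),\dots,X_t(r)),\mu_t^{\otimes r}\big).\]

\begin{theorem}\label{thm.time}
Assume \eqref{tail}. There is a constant $C$, depending only on $\lambda$, $d$ and $B$, such that for all $1\le r\le n$,
\[\sup_{t\ge0}D_r(t)\le Cr/n .\]
For $n\ge n_0$ the supremum is at least $cr/n$, with $c$ and $n_0$ as in Theorem~\ref{thm.main}.
\end{theorem}

The distance to the product of the marginals is at most $D_r(t)+rD_1(t)$, so it too is $O(r/n)$. Theorem~\ref{thm.single} is the case $r=1$ of Theorems~\ref{thm.main} and~\ref{thm.time}. We do not treat the non-iid initial states that are also considered in \cite{lm07}.

The proof compares the system with independent queues through the backward equation, as in Stein's method and in the duality method of \cite{bdj}. The error term is a covariance between the empirical proportions and a function of $r$ queues. Averaging over disjoint blocks of queues, a device familiar from proofs of de Finetti's theorem, bounds it in terms of $\sqrt{D_{2r}}$. The outcome is an inequality $\Lambda\le C\sqrt\Lambda$ for the best constant $\Lambda$ in Theorem~\ref{thm.time}. This is why no smallness is needed.

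\section{Preliminaries}

Except in Section~\ref{sec.heavy}, the initial lengths are iid and satisfy \eqref{tail} unless another start is specified. The letters $c$ and $C$ denote positive constants depending only on $\lambda,d,B$, which may change from line to line. Note that $\pi$ satisfies \eqref{tail}.

Give each queue a rate 1 Poisson process of potential departures. In the \emph{natural coupling}, two copies of the system use the same arrival times, lists and potential departures. We need two facts from \cite{lm06}, which are restated in \cite[Lemmas 2.1 and 2.3]{lm07}.

\begin{lemma}\label{lem.lm}
(a) In the natural coupling, $\|X_t-X_t'\|_1$ is non-increasing, and $X_0\le X'_0$ implies $X_t\le X'_t$.

(b) For each $a>0$ there is $\eta>0$ such that, for all $n$, all $t$ and all initial laws,
\[\dtv(\law(X_t),\Pi)\le ne^{-\eta t}+2e^{-\eta n}+\pr(\|X_0\|_1>an)+\pr(\|X_0\|_\infty>\eta t).\]
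\end{lemma}

By \eqref{tail}, $v_0(k)\le B^2/(k+1)^2$ and $\mu_0$ has variance at most $C$. So part (b) and Chebyshev's inequality give
\begin{equation}\label{mix}
\dtv(\law(X_t),\Pi)\le C/n\qquad\text{for }t\ge n/2 .
\end{equation}
If $\mu_0=\pi$, which has exponential moments, they can be replaced by Chernoff bounds to give
\begin{equation}\label{mixpi}
\dtv(\law(X_t),\Pi)\le Cne^{-ct}+Ce^{-cn}.
\end{equation}

Let $A(y,z)=\lambda\sum_{j=0}^{d-1}y^jz^{d-1-j}$. In state $x$, each queue of length $k$ receives customers at rate $A(u(k,x),u(k+1,x))\le d$. Put
\[\alpha_t(k)=A(v_t(k),v_t(k+1)),\qquad \beta_t(k,x)=A(u(k,x),u(k+1,x))-\alpha_t(k).\]
Then $\alpha_t(k)$ is non-increasing in $k$, and
\[\lambda v_t(k)^{d-1}\le\alpha_t(k)\le d\,v_t(k)^{d-1}.\]
From \eqref{ode}, $v_t(k)\ge e^{-(t-s)}v_s(k)$ for $s\le t$, and by induction on $k$ we have $v_t(k)>0$ for $t>0$.

Let $Z_t$ be a single queue with unit service rate and arrival rate $\alpha_t(Z_t)$. If $Z_0$ has law $\mu_0$, then $Z_t$ has law $\mu_t$. Write $\nabla_if(x)=f(x+e_i)-f(x)$. The generator $\mathcal G$ of $X$ and the generator $\bar{\mathcal G}_t$ of $n$ independent copies of $Z$ are bounded, and
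\begin{equation}\label{gen}
(\mathcal G-\bar{\mathcal G}_t)f(x)=\sum_i\beta_t(x_i,x)\nabla_if(x).
\end{equation}

We construct $Z$ from its potential departures and an independent unit Poisson process of points $(t,y)$ with $0\le y\le d$. A point causes an arrival when $y<\alpha_t(Z_{t-})$. Two copies $Z$ and $Z'$ started from $k$ and $k+1$ with the same randomness satisfy $Z'-Z\in\{0,1\}$ at all times. We say that they are \emph{apart} until they meet.

Our first task is to show that long queues stay rare. We adapt the comparison with independent $M/M/1$ queues that goes back to \cite{vdk}. Let $\delta=\min\{(1-\lambda)/2,\,1/(8d)\}$.

\begin{lemma}\label{lem.good}
For each $M$ there is an $L$ with the following property. If $X_0$ is a fixed vector with at most $\delta n$ coordinates greater than $M$, then for all $t$,
\[\pr\big(u(L,X_s)>2\delta\text{ for some }s\le t\big)\le nte^{-n}.\]
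\end{lemma}

\begin{proof}
Let $S$ be the set of those coordinates, and let $\lambda'=\lambda/(1-\delta)<1$. Fix $1<\theta<1/\lambda'$, and put $\kappa=1-1/\theta-\lambda'(\theta-1)>0$. Let
\[\phi_s(j)=e^{-\kappa(t-s)}\theta^j+(1-e^{-\kappa(t-s)})/\kappa .\]
The generator $\mathcal A$ of the $M/M/1$ queue with arrival rate $\lambda'$ satisfies $\mathcal A\theta^j\le1-\kappa\theta^j$. Hence $(\partial_s+\mathcal A)\phi_s\le0$.

The ratio $\phi_s(j+1)/\phi_s(j)$ is at least 1 and increases with $j$. So an arrival multiplies $\prod_{i\notin S}\phi_s(X_s(i))$ by no more than it would if the customer joined the first listed queue outside $S$. Each $i\notin S$ plays this role at rate at most $\lambda'$. The product is therefore a supermartingale.

With $\Sigma_t=\sum_{i\notin S}X_t(i)$, this gives $\E\,\theta^{\Sigma_t}\le(\theta^M+1/\kappa)^n$. So there is an integer $R\ge M$ such that $\pr(\Sigma_t\ge Rn)\le e^{-n}$ for all $t$. The expected number of customers who arrive by time $t$ and find $\Sigma=Rn$ is at most $nte^{-n}$. If there are none, then $u(L,X_s)\le\delta+R/L$ for all $s\le t$. Take $L=\lceil R/\delta\rceil$.
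\end{proof}

Given $L$, put $\bar a_j=d$ for $j<L$ and $\bar a_j=1/4$ for $j\ge L$.

\begin{lemma}\label{lem.walk}
Let $J$ be a process on $\ints_+$ started at $j$. Suppose that from each $i\ge1$ it steps down at rate 1, steps up at a possibly random rate at most $\bar a_i$, and may also jump to 0. For $k\ge1$ the following hold, with constants depending on $d$ and $L$.

(a) If 0 is absorbing, then $\pr(J_T\ge k)\le C2^{j-k-cT}$.

(b) If $J$ steps from 0 to 1 at rate at most $d$, then $\pr(J_T\ge k)\le C2^{j-k}$.

If the assumptions hold only up to a stopping time $\tau$, the same bounds apply to $\pr(J_T\ge k,\ \tau>T)$.
\end{lemma}

\begin{proof}
Define $\psi(0)=0$, $\psi(1)=1$ and $\psi(i+1)-\psi(i)=(\psi(i)-\psi(i-1))/(2\bar a_i)$. For $i\ge1$, both $\psi(i)$ and $\psi(i)-\psi(i-1)$ are of order $2^i$. So the drift of $\psi(J)$ is at most $-c\psi(J)$ in case (a), and at most $d-c\psi(J)$ in case (b). Now apply Markov's inequality.
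\end{proof}

We measure tails against the envelope
\[b(k)=\max_{j\le k}\,(3/4)^{k-j}v_0(j).\]
It satisfies $\frac34b(k)\le b(k+1)\le b(k)$ and $\sum_k\sqrt{b(k)}\le8B$. By monotonicity,
\begin{equation}\label{bsum}
\sum_{j\ge k}b(j)\le C\sqrt{b(k)},\qquad\sum_k(k+1)b(k)\le C .
\end{equation}

\begin{lemma}\label{lem.env}
For all $t$ and $k$ we have $v_t(k)\le Cb(k)$. There is also $L\le C$ such that $d\,v_t(k)^{d-1}\le\bar a_k$ for all $t$ and $k$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.good} with $M$ such that $v_0(M)\le\delta/2$, and let $n\to\infty$. The law of large numbers gives $v_t(L)\le2\delta$, which implies the second claim. So Lemma~\ref{lem.walk}(b) applies to $Z$, and
\[v_t(k)\le C\sum_{l=0}^k2^{-l}v_0(k-l)\le Cb(k).\qedhere\]
\end{proof}

From now on fix $M$ with $v_t(M)\le\delta/2$ for all $t$. Fix $L$ large enough for both Lemma~\ref{lem.good} and Lemma~\ref{lem.env}. Call $x$ \emph{good} if $u(M,x)\le\delta$. A vector with law $\mu_t^{\otimes n}$ is good with probability at least $1-e^{-cn}$.

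Run the natural coupling $(X,X')$ from $x$ and $x+e_i$. By Lemma~\ref{lem.lm}(a), either $X'_T=X_T+e_I$ for some $I$, or $X'_T=X_T$. Put $J_T=X'_T(I)$ in the first case and $J_T=0$ in the second. Then for $k\ge1$,
\[n\,u(k,X_T')-n\,u(k,X_T)=\ind\{J_T=k\}.\]

\begin{lemma}\label{lem.extra}
If $x$ is good, $k\ge1$ and $T\le n$, then
\[\pr(J_T=k)\le C\min\{1,2^{x_i-k-cT}\}+n^2e^{-n}.\]
\end{lemma}

\begin{proof}
A potential departure from $I$ lowers $J$ by 1, and other departures do not change it. An arrival leaves $J$ unchanged if the least length on its list is the same in the two systems. Otherwise these least lengths are $J-1$ and $J$, and $J$ increases by 1. For this to happen the list must contain $I$, and all its queues must have length at least $J$ in $X'$. So $J$ steps up at rate at most $d\,u(J,X')^{d-1}$. This is at most $\bar a_J$ while $u(L,X')\le2\delta$. Apply Lemmas~\ref{lem.good} and~\ref{lem.walk}(a).
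\end{proof}

\section{Distribution of a single queue length}

\subsection{Fluctuations and bias}

By \eqref{mix}, it will be enough to work up to time $n$. At a given time $t$, write $U_k=u(k,X_t)$ and $\Delta_k=U_k-v_t(k)$.

\begin{proposition}\label{prop.mom}
For all $t\le n$ and all $k$:

(a) $\E\Delta_k^2\le C(b(k)/n+1/n^2)$;

(b) $|\E\Delta_k|\le C/n$;

(c) if $\mu_0=\pi$, then $\E\Delta_k^4\le C/n^2$.
\end{proposition}

\begin{proof}
We may assume that $k\ge1$. For (a) and (c), let $q\in\{2,4\}$ and
\[\Phi(x)=\big(1+n|u(k,x)-v_t(k)|\big)^q.\]
Let $P_T$ be the semigroup of $X$, and let $\bar X_s$ have law $\mu_s^{\otimes n}$. Put $H(s)=\E\,P_T\Phi(\bar X_s)$, where $T=t-s$. Then $H(0)=\E\Phi(X_t)$ and $H(t)=\E\Phi(\bar X_t)$.

Write $p(x,i)$ for the probability $\pr(J_T=k)$ when the coupling starts from $x$ and $x+e_i$. Changing $nu(k,x)$ by 1 changes $\Phi$ by at most $C\Phi^{1-1/q}$. So H\"older's inequality gives
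\[|\nabla_iP_T\Phi(x)|\le C\,p(x,i)^{1/q}\,(P_T\Phi(x))^{1-1/q}.\]
By \eqref{gen} and H\"older's inequality again, $|H'(s)|\le Cn\,I(s)^{1/q}H(s)^{1-1/q}$, where
\[I(s)=\E\big[\,|\beta_s(\bar X_s(1),\bar X_s)|^q\,p(\bar X_s,1)\big].\]
Hence
\begin{equation}\label{holder}
H(0)^{1/q}\le H(t)^{1/q}+Cn\int_0^tI(s)^{1/q}\,ds .
\end{equation}

The function $A$ is Lipschitz. So, given $\bar X_s(1)=j$, binomial moment bounds show that $\beta_s(j,\bar X_s)$ has second moment at most $C(b(j)/n+1/n^2)$ and fourth moment at most $C/n^2$. Put $l=k+\lfloor cT\rfloor$, with $c$ as in Lemma~\ref{lem.extra}. Since $v_s\le Cb$ and $(4/3)^2<2$,
\[\sum_j\mu_s(j)\,b(j)^a\min\{1,2^{j-l}\}\le Cb(l)^{1+a}\qquad\text{for }a\in\{0,1\}.\]

For $q=2$, Lemma~\ref{lem.extra} now gives $I(s)\le C(b(l)^2/n+b(l)/n^2+e^{-cn})$. Also $H(t)^{1/2}\le1+C\sqrt{nb(k)}$. Using \eqref{holder}, \eqref{bsum} and $t\le n$, we obtain
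\[H(0)^{1/2}\le C\Big(1+\sqrt{nb(k)}+\sqrt n\sum_{j\ge k}b(j)+\sum_j\sqrt{b(j)}\Big)\le C\big(1+\sqrt{nb(k)}\big).\]
This is (a).

For $q=4$ we have $I(s)\le C(b(l)/n^2+e^{-cn})$ and $H(t)^{1/4}\le C\sqrt n$. If $\mu_0=\pi$ then $b$ decays exponentially, so \eqref{holder} gives $H(0)^{1/4}\le C\sqrt n$. This is (c).

For (b), put $w_k=\E\Delta_k$ and $a_k=\lambda d\,v_t(k)^{d-1}\le\bar a_k$. Write
\[\lambda\big(\E U_k^d-v_t(k)^d\big)=a_kw_k+\epsilon_k .\]
By Taylor's theorem, $0\le\epsilon_k\le C\,\E\Delta_k^2$. Subtracting \eqref{ode} from the forward equation for $\E U_k$ gives
\[\dot w_k=(a_{k-1}w_{k-1}+\epsilon_{k-1})-(a_kw_k+\epsilon_k)-w_k+w_{k+1}.\]
The sums $y_k=\sum_{j\ge k}w_j$ are bounded for $t\le n$, because all the means involved are finite. They vanish at $t=0$, and for $k\ge1$ they satisfy
\[\dot y_k=a_{k-1}(y_{k-1}-y_k)+(y_{k+1}-y_k)+\epsilon_{k-1},\]
where the first term is absent for $k=1$. The linear part is a bounded Markov generator, so the comparison principle applies.

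Define $\omega_1=1$ and $\omega_k=\bar a_{k-1}\omega_{k-1}+b(k-1)$. This sequence is summable, since $\bar a_k=1/4$ for $k\ge L$. Let $W_k=\sum_{j\ge k}\omega_j\le C$. The generator applied to $W$ is at most $-b(k-1)$ at $k$. By (a), therefore,
\[0\le y_k\le C(W_k/n+t/n^2)\le C/n.\]
As $w_k=y_k-y_{k+1}$, this proves (b).
\end{proof}

\subsection{Heavy tails}\label{sec.heavy}

\begin{proof}[Proof of Theorem~\ref{thm.heavy}]
Take any finitely supported law with an atom at 0. For large $m$, form $\mu_0$ by moving mass $\varepsilon=m^{-\gamma}$ from 0 to $m$. Put
\[t=m/(10d),\qquad R=t\varepsilon^{d-1},\qquad\omega=R/\sqrt t,\qquad n=\lceil\omega/\varepsilon\rceil .\]
By the choice of $\gamma$, the quantity $\omega$ grows like a positive power of $m$. We claim that $nD_1(t)\ge c\sqrt\omega$ for all large $m$.

The claim implies the theorem. For fixed $n$ and $t$, the distance $D_1(t)$ is continuous in $\mu_0$ with respect to total variation, because the equation for $\mu_t$ is Lipschitz in $\ell_1$. So we can repeat the construction with $m_1,m_2,\dots$ growing fast enough that the later steps reduce each earlier bound by at most half. The resulting law has $v_0(k)=O(k^{-\gamma})$.

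To prove the claim, call a quantity \emph{negligible} if it decays faster than every power of $m$. Call a queue \emph{long} if it starts at $m$, and let $N$ be the number of long queues. By Poisson and binomial tail bounds, the following hold outside an event of negligible probability.
\begin{itemize}
\item Throughout $[0,t]$, the long queues stay above $m/2$ and the others stay below $m/2$. So the long queues receive exactly those customers whose $d$ choices are all long.
\item We have $N\le2\varepsilon n$, and at time $t$ every long queue has its length in the interval $I=[m-t-CR,\ m-t+CR]$.
\end{itemize}

Let $z=\E[Z_t\mid Z_0=m]$, and use the test function
\[\phi(j)=\ind\{j\ge m/2\}\min\{1,|j-z|/R\}.\]
By the coupling of $Z$ and $Z'$, the martingale $\E[Z_t\mid Z_s]$ has jumps of size at most 1, at rate at most $d+1$. So, given $Z_0=m$, the variance of $Z_t$ is at most $(d+1)t$. A copy of $Z$ with any other starting value reaches $m/2$ by time $t$ with negligible probability. Hence $\mu_t(\phi)\le C\varepsilon/\omega$.

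Let $z'$ be the point of $I$ nearest to $z$. Then $\phi(j)\ge c|j-z'|/R$ for $j\in I$. Given $N$, the number of potential departures from long queues has mean $Nt$, and the number of customers with only long choices has mean $\lambda nt(N/n)^d$. Sum over the long queues and apply Jensen's inequality given $N$. Up to a negligible error, we get
\[\E\phi(X_t(1))\ge\frac c{nR}\,\E\Big[N\,\big|m-t-z'+\lambda t(N/n)^{d-1}\big|\Big].\]
By the central limit theorem, $(N-\varepsilon n)/\sqrt\omega$ lies in each of $[-2,-1]$ and $[1,2]$ with probability at least $c$. The values of $\lambda t(N/n)^{d-1}$ on these two events differ by at least $cR/\sqrt\omega$. So $\E\phi(X_t(1))\ge c\varepsilon/\sqrt\omega$. It follows that $D_1(t)\ge c\varepsilon/\sqrt\omega$ for large $m$, which gives the claim.
\end{proof}

\section{Asymptotic chaos}

\subsection{Non-equilibrium case}\label{sec.upper}

We first show that independent queues smooth out a change in the initial state. The argument is a Poisson integration by parts in the manner of Bismut. Fix $0<s<t$ and put $T=t-s$. Let $Q_k$ be the law of $Z_t$ given $Z_s=k$. With suitable constants $c$ and $C$, set
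\[p_k=\min\{1,2^{k-cT}\},\qquad\chi_k=C\Big(\frac{e^{-T/2}}{\sqrt{(T\wedge1)\,v_s(k)^{d-1}}}+p_k^{1/4}\Big).\]

\begin{lemma}\label{lem.smooth}
We have $\dtv(Q_k,Q_{k+1})\le Cp_k$. Moreover $Q_{k+1}=(1+\xi)Q_k$ for a function $\xi$ with $\int\xi\,dQ_k=0$ and $\int\xi^2\,dQ_k\le\chi_k^2$.
\end{lemma}

\begin{proof}
Couple $Z$ and $Z'$ from $k$ and $k+1$ at time $s$. The process equal to $Z'$ while they are apart, and to 0 afterwards, satisfies Lemma~\ref{lem.walk}(a). So they are apart at time $t$ with probability at most $Cp_k$. This gives the first claim.

For the second, it suffices to show that
\[|\E[f(Z'_t)-f(Z_t)]|\le\chi_k\|f\|\]
for bounded $f$, where $\|f\|^2=\E f(Z_t)^2$. Let $\sigma$ be the time of the first potential departure after $s$. We split according to whether $\sigma\le t$.

\emph{There is a potential departure.} Let $E$ be the event that $\sigma\le t$ and the pair is apart at time $t$. Then $\E[|f(Z_t)|;E]\le C\sqrt{p_k}\,\|f\|$. Let $Z^-$ be the process started from $k$ with the potential departure at $\sigma$ deleted. On $E$ it agrees with $Z'$ from time $\sigma$ onwards. The Mecke formula for the Poisson process gives
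\[\E\big[|f(Z^-_t)|^{4/3};\,\sigma\le t\big]=\E\big[|f(Z_t)|^{4/3}(\sigma\wedge t-s)\big]\le6^{1/3}\|f\|^{4/3},\]
by H\"older's inequality and $\E(\sigma-s)^3=6$. Another application of H\"older's inequality gives $\E[|f(Z'_t)|;E]\le Cp_k^{1/4}\|f\|$.

\emph{There is no potential departure.} This event has probability $e^{-T}$. Write $\E^\circ$ for expectation conditional on it, under which $Z$ and $Z'$ are pure birth processes. Let $f_\tau(j)=\E^\circ[f(Z_t)\mid Z_\tau=j]$ and $h_\tau(j)=f_\tau(j+1)-f_\tau(j)$. For each $\tau\in[s,t]$,
\begin{equation}\label{bis1}
\E^\circ[f(Z'_t)-f(Z_t)]=\E^\circ[h_\tau(Z_\tau);\ \text{apart at }\tau].
\end{equation}
The quadratic variation of the martingale $f_\tau(Z_\tau)$ gives
\begin{equation}\label{bis2}
\int_s^t\E^\circ[\alpha_\tau(Z_\tau)h_\tau(Z_\tau)^2]\,d\tau\le\E^\circ f(Z_t)^2\le e^T\|f\|^2 .
\end{equation}

Now let $\tau\le s+(T\wedge1)$. To be apart at time $\tau$ with $Z_\tau=j>k$, the pair must jump together from $(j-1,j)$ at some time $\tau'\le\tau$. That jump has rate $\alpha_{\tau'}(j)\le C\alpha_\tau(j)$, because $v_\tau(j)\ge e^{-1}v_{\tau'}(j)$. Summing over $j$, we get
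\begin{equation}\label{bis3}
\E^\circ[\alpha_\tau(Z_\tau)^{-1};\ \text{apart at }\tau]\le\alpha_\tau(k)^{-1}+C\le Cv_s(k)^{1-d}.
\end{equation}
Average \eqref{bis1} over this range of $\tau$, and apply Cauchy--Schwarz with \eqref{bis2} and \eqref{bis3}. Multiplying by $e^{-T}$ gives the first term of $\chi_k$.
\end{proof}

Let $F$ be a symmetric function on $\ints_+^r$ with $|F|\le1$. Let $g_s(x)=\E F(\mathbf Z)$, where $\mathbf Z$ is the state at time $t$ of $r$ independent copies of $Z$ started from $x$ at time $s$. Let $N_k(x)$ be the number of coordinates of $x$ equal to $k$, and put
\[G_k(x)=\sum_{i:\,x_i=k}\nabla_ig_s(x).\]
By Lemma~\ref{lem.smooth},
\begin{equation}\label{score}
G_k(x)=\E[F(\mathbf Z)S],\qquad\text{where }S=\sum_{i:\,x_i=k}\xi(\mathbf Z(i)).
\end{equation}
Here $S$ is a sum of $N_k$ iid centred variables, so $|G_k|\le\chi_k\sqrt{N_k}$. By symmetry all the terms of $G_k$ are equal. Hence
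\begin{equation}\label{grad}
|\nabla_ig_s(x)|\le\min\{2,\ Cp_k,\ \chi_kN_k(x)^{-1/2}\}\qquad\text{when }x_i=k .
\end{equation}

Next we give the block argument. For fixed $n$, let
\[\Lambda=\max\Big\{1,\ \sup_{t\le n}\ \max_{r\le n}\ \frac nrD_r(t)\Big\}.\]
This is finite, since $\Lambda\le n$.

\begin{lemma}\label{lem.block}
Let $s\le n$ and $r\le n/2$. Let $\zeta$ be a symmetric function of $X_s$ with mean zero, and let $G$ be a bounded function of $X_s(1),\dots,X_s(r)$. Then
\[|\E[\zeta G]|\le5\,\|\zeta\|_2\,\|G\|_\infty\sqrt{\Lambda r/n}.\]
\end{lemma}

\begin{proof}
Assume that $\|G\|_\infty=1$. Take $q=\lfloor n/r\rfloor\ge n/(2r)$ disjoint blocks of $r$ queues. Let $H_j$ be the value of $G-\mu_s^{\otimes r}(G)$ on the $j$th block, and let $\bar H$ be the average of the $H_j$. By exchangeability, $\E[\zeta G]=\E[\zeta\bar H]$.

The function $H_1H_2$ is bounded by 4 and has mean zero under $\mu_s^{\otimes2r}$. Therefore
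\[\E\bar H^2\le4/q+8D_{2r}(s)\le24\Lambda r/n.\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop.upper}
We have $\Lambda\le C$.
\end{proposition}

\begin{proof}
Let $t\le n$ and $r\le n$. Both laws in the definition of $D_r(t)$ are exchangeable, so it suffices to consider symmetric test functions $F$ as above. The quantities $U_k$, $\Delta_k$ and $\beta_k=\beta_s(k,X_s)$ now refer to time $s$. The functions $N_k$ and $G_k$ are evaluated at the first $r$ queues. By \eqref{gen} and the backward equation for $g_s$,
\begin{equation}\label{duh}
\E F(X_t(1),\dots,X_t(r))-\mu_t^{\otimes r}(F)=\int_0^t\sum_k\E[\beta_kG_k]\,ds .
\end{equation}
We shall bound the terms by multiples of
\[\Psi_k(T)=\sqrt{b(k)}\,\frac{e^{-T/2}}{\sqrt{T\wedge1}}+b(k)\,p_k^{1/4}.\]
Since $\int_0^\infty p_k^{1/4}\,dT\le C(k+1)$, the bounds \eqref{bsum} give
\begin{equation}\label{psi}
\sum_k\int_0^\infty\Psi_k(T)\,dT\le C .
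\end{equation}
Let $m$ be the least integer with $b(m)\le1/n$. Note that, given the proportions $U_j$, the mean of $N_k$ is $r(U_k-U_{k+1})$.

\emph{High levels.} For $k\ge m$ we have $|\beta_k|\le d(U_m+v_s(m))$ and $|G_k|\le2N_k$. By Lemma~\ref{lem.env} and Proposition~\ref{prop.mom}(a),
\begin{equation}\label{high}
\sum_{k\ge m}\E|\beta_kG_k|\le Cr\,\E[(U_m+v_s(m))U_m]\le Cr/n^2 .
\end{equation}

\emph{Linearisation.} Let $k<m$, and write $v=v_s(k)$. Since $b(k)>1/n$, Proposition~\ref{prop.mom} gives
\[\E[\Delta_k^2+\Delta_{k+1}^2]\le Cb(k)/n,\qquad\E U_k\le Cb(k).\]
Let
\[\zeta_k=\partial_1A\cdot(U_k-\E U_k)+\partial_2A\cdot(U_{k+1}-\E U_{k+1}),\]
where the derivatives are evaluated at $(v_s(k),v_s(k+1))$. They are at most $Cv^{d-2}$, so $\|\zeta_k\|_2\le Cv^{d-2}\sqrt{b(k)/n}$. As $d\ge2$ and $v\le Cb(k)$, it follows that
\begin{equation}\label{key}
\|\zeta_k\|_2\,\chi_k\sqrt v\le C\Psi_k/\sqrt n,\qquad\|\zeta_k\|_2\,p_k\sqrt{b(k)}\le C\Psi_k/\sqrt n .
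\end{equation}
By Taylor's theorem and Proposition~\ref{prop.mom}(b),
\[|\beta_k-\zeta_k|\le C(1/n+\Delta_k^2+\Delta_{k+1}^2).\]
Since $|G_k|\le Cp_kN_k$, we obtain
\begin{equation}\label{rem}
\E|(\beta_k-\zeta_k)G_k|\le Crp_k\,b(k)/n\le C\Psi_k\,r/n .
\end{equation}

\emph{The main term.} Now assume that $r\le n/2$. Write $G_k=G'+G''$, where $G'=G_k\ind\{N_k\le rv\}$. Then $|G'|\le\chi_k\sqrt{rv}$. Lemma~\ref{lem.block} and \eqref{key} give
\[|\E[\zeta_kG']|\le C\sqrt\Lambda\,\Psi_k\,r/n .\]

For $G''$ we single out one of the queues of length $k$. For $y\in\ints_+^{r-1}$, let
\[\Gamma(y)=\nabla_rg_s(y,k)\,\ind\{N_k(y,k)>rv\}.\]
By \eqref{grad}, $|\Gamma|\le\min\{Cp_k,\ \chi_k/\sqrt{rv}\}$. Evaluate $\Gamma$ at the first $r-1$ queues, and let $V$ be the proportion of the queues $r,\dots,n$ that have length $k$. By exchangeability,
\begin{align*}
\E[\zeta_kG'']&=r\,\E[\zeta_k\Gamma\,\ind\{X_s(r)=k\}]=r\,\E[\zeta_k\Gamma V]\\
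&=r\mu_s(k)\,\E[\zeta_k\Gamma]+r\,\E[\zeta_k\Gamma\,(V-\mu_s(k))].
\end{align*}
Since $\mu_s(k)\le v$, Lemma~\ref{lem.block} and \eqref{key} bound the first term by $C\sqrt\Lambda\,\Psi_k\,r/n$.

For the second term, let $\eta_i=\ind\{X_s(i)=k\}-\mu_s(k)$. These variables are exchangeable, and the average of all $n$ of them is $\Delta_k-\Delta_{k+1}$. So $\E[\eta_1\eta_2]\le\E(\Delta_k-\Delta_{k+1})^2$, and
\[\E(V-\mu_s(k))^2\le\frac2n\E\eta_1^2+\E(\Delta_k-\Delta_{k+1})^2\le Cb(k)/n .\]
By Cauchy--Schwarz and \eqref{key}, the second term is at most $C\Psi_k\,r/n$ in absolute value.

Insert all these bounds in \eqref{duh}, and use \eqref{psi} and $t\le n$. We get $D_r(t)\le C\sqrt\Lambda\,r/n$ for $r\le n/2$. For $r>n/2$ we have trivially $D_r(t)\le2r/n$. Hence $\Lambda\le C\sqrt\Lambda$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm.main} and~\ref{thm.time}]
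Take $\mu_0=\pi$ and $t=n$. Proposition~\ref{prop.upper} and \eqref{mix} give the upper bound in Theorem~\ref{thm.main} for $\pi^{\otimes r}$. The bound for $\law(Y(1))^{\otimes r}$ follows by the triangle inequality and the case $r=1$.

In Theorem~\ref{thm.time}, times $t\le n$ are covered by Proposition~\ref{prop.upper}. For $t>n$, consider an auxiliary system with $N=\lceil t\rceil$ queues and the same $\mu_0$. In that system, the length of one queue at time $t$ is within $C/N$ of $\mu_t$, by Proposition~\ref{prop.upper}. It is also within $C/N$ of $\pi$, by \eqref{mix} and the equilibrium bound. So
\begin{equation}\label{conv}
\dtv(\mu_t,\pi)\le C/t .
\end{equation}
Returning to $n$ queues, we have
\[D_r(t)\le\dtv(\law(X_t),\Pi)+Cr/n+r\,\dtv(\pi,\mu_t)\le Cr/n .\qedhere\]
\end{proof}

\subsection{Equilibrium case}

It remains to prove the lower bounds and contiguity. By \eqref{conv}, the lower bound in Theorem~\ref{thm.time} follows from that in Theorem~\ref{thm.main} on letting $t\to\infty$.

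Let $\nu$ be either $\pi$ or $\law(Y(1))$, and put
\[d_r=\dtv(\law(Y(1),\dots,Y(r)),\nu^{\otimes r}).\]
This is non-decreasing in $r$, and we have shown that $d_r\le Cr/n$. We first find a pair correlation of order $1/n$.

\begin{lemma}\label{lem.pair}
For all large $n$ there is a function $\phi$ on $\ints_+$ with $|\phi|\le1$ and $\nu(\phi)=0$, such that
\[|\E[\phi(Y(1))\phi(Y(2))]|\ge c/n,\qquad\E\Big(\sum_i\phi(Y(i))\Big)^4\le Cn^2 .\]
\end{lemma}

\begin{proof}
Here let $U_k=u(k,Y)$, $\Delta_1=U_1-\lambda$ and $\Delta_2=U_2-\lambda^{d+1}$. Proposition~\ref{prop.mom}(c) and \eqref{mixpi}, at time $n$, give $\E[\Delta_1^4+\Delta_2^4]\le C/n^2$. Stationarity applied to $\Delta_1^2$ gives
\[0=2\,\E\big[\Delta_1\big(\lambda(1-U_1^d)-U_1+U_2\big)\big]+\tfrac1n\,\E\big[\lambda(1-U_1^d)+U_1-U_2\big].\]
Linearising, we obtain
\begin{equation}\label{lyap}
\E\big[\Delta_1\big((1+d\lambda^d)\Delta_1-\Delta_2\big)\big]=\lambda(1-\lambda^d)/n+O(n^{-3/2}).
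\end{equation}

Let $f_1(j)=\ind\{j\ge1\}-\lambda$ and $f_2(j)=(1+d\lambda^d)f_1(j)-\ind\{j\ge2\}+\lambda^{d+1}$. The left side of \eqref{lyap} equals
\[\tfrac1n\,\E[f_1(Y(1))f_2(Y(1))]+(1-\tfrac1n)\,\E[f_1(Y(1))f_2(Y(2))].\]
Also $\pi(f_1f_2)=\lambda(1-\lambda)(1+(d-1)\lambda^d)$. Therefore
\[n\,\E[f_1(Y(1))f_2(Y(2))]\ \to\ \lambda(1-\lambda)\sum_{j=1}^{d-1}(\lambda^j-\lambda^d)>0 .\]
By polarisation, one of the functions $f=f_1\pm f_2$ has $|\E[f(Y(1))f(Y(2))]|\ge c/n$. Both $\nu(f)$ and $\E f(Y(1))$ are $O(1/n)$. So we may take $\phi$ to be a small constant multiple of $f-\nu(f)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.main}]
The case $r=1$ is \cite[Lemma 3.2]{lm07}, and Lemma~\ref{lem.pair} gives $d_2\ge c/n$. To gain the factor $r$ we use a product test function on a random set of queues.

Let $4\le r\le n$, and write $\phi_j=\phi(Y(j))$. Form a set $I$ by including each index independently with probability $r/(2n)$. With $\mathrm i=\sqrt{-1}$, put
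\[\Xi=\prod_{j\in I}(1+\mathrm i\phi_j/\sqrt r).\]
Given $I$, this is bounded by $e^{|I|/(2r)}$, and it would have mean 1 if the queue lengths were iid with law $\nu$. Since $\E2^{|I|}\le e^{r/2}$, we have $\pr(|I|=l)\le(\sqrt e/2)^l$ for $l>r$. Using $d_l\le Cl/n$ and $e^{5/8}<2$, we get
\begin{equation}\label{low1}
|\E\Xi-1|\le4d_r+\frac Cn\sum_{l>r}l\,(e^{5/8}/2)^l\le4d_r+\frac Cn .
\end{equation}

On the other hand, $\E[\Xi\mid Y]=\prod_{j\le n}(1+\mathrm iz\phi_j)$, where $z=\sqrt r/(2n)$. Note that $nz^2\le1/4$. Let $S_1=\sum_j\phi_j$ and $S_2=\sum_j\phi_j^2$. The product has modulus $1+z^2S_2/2+O(n^2z^4)$ and argument $zS_1+O(nz^3)$. So its real part is
\[1-\tfrac12z^2(S_1^2-S_2)+O\big(z^4(n^2+S_1^4)\big).\]
Since $\E[S_1^2-S_2]=n(n-1)\E[\phi_1\phi_2]$, Lemma~\ref{lem.pair} gives
\[|\E\Xi-1|\ge cr/n-Cr^2/n^2.\]

Comparing with \eqref{low1}, we find constants $r_0$ and $\varepsilon>0$ such that $d_r\ge cr/n$ whenever $r_0\le r\le\varepsilon n$. The remaining cases follow by monotonicity: $d_r\ge d_2$ for $2\le r<r_0$, and $d_r\ge d_{\lfloor\varepsilon n\rfloor}$ for $r>\varepsilon n$.
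\end{proof}

The first half of the next proof uses a Gaussian gradient bound for the logarithm, in the spirit of \cite{bl}.

\begin{proof}[Proof of Theorem~\ref{thm.contig}]
We use the notation of Section~\ref{sec.upper}, with $\mu_0=\pi$, $r=n$ and $t=\sqrt n$. Then $\mu_s=\pi$ for all $s$, and $Q_k$, $\xi$ and $\chi_k$ depend only on $k$ and $T$. By \eqref{mixpi}, $\law(X_s)$ is within $o(1)$ of $\Pi$ for $s\ge t/2$. Let $h$ be the average of $\ind_{E_n}$ over all permutations of the coordinates.

For $k<m$ and $v=v_s(k)$, the bound \eqref{grad} gives
\[|G_k|\le\chi_k\sqrt{nv}+Cp_k(N_k-nv)^+,\]
and $(N_k-nv)^+\le n|\Delta_k|$. Together with \eqref{high}, \eqref{key} and \eqref{rem}, this yields
\begin{equation}\label{dom}
\E|\beta_kG_k|\le C\Psi_k(T)\quad(k<m),\qquad\sum_{k\ge m}\E|\beta_kG_k|\le C/n .
\end{equation}

\emph{Suppose that $\pi^{\otimes n}(E_n)\to0$.} Fix $0<\varepsilon<1/2$, and take $F=\varepsilon+(1-\varepsilon)h$. Then $\varepsilon\le g_s\le1$. Let
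\[\tilde G_k=\sum_{i:\,x_i=k}\nabla_i\ln g_s,\]
so that $|\tilde G_k|\le|G_k|/\varepsilon$. By concavity, $\bar{\mathcal G}_s\ln g_s\le(\bar{\mathcal G}_sg_s)/g_s$. Differentiating $\E\ln g_s(X_s)$ in $s$, and using Jensen's inequality at $s=0$, we obtain
\[\E\ln F(X_t)\le\ln\pi^{\otimes n}(F)+\int_0^t\sum_k\E|\beta_k\tilde G_k|\,ds .\]
Now $\ln F\ge(1-h)\ln\varepsilon$ and $\pi^{\otimes n}(F)\to\varepsilon$. Hence
\begin{equation}\label{log}
\Pi(E_n)\ln(1/\varepsilon)\le o(1)+\int_0^t\sum_k\E|\beta_k\tilde G_k|\,ds .
\end{equation}

Fix $k$ and $T$, and put $R=\sqrt{2\ln(1/\varepsilon)}$. A standard normal variable $W$ satisfies $\E[|W|;|W|>R]\le\varepsilon$. Apply the central limit theorem to the sum $S$ in \eqref{score}, noting that $S/\sqrt{N_k}$ is bounded in $L^2$. For all sufficiently large $N_k$,
\[|G_k|\le R\chi_k\sqrt{N_k}\,g_s+\E\big[|S|;\ |S|>R\chi_k\sqrt{N_k}\,\big]\le(R+2)\chi_k\sqrt{N_k}\,g_s .\]
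For large $N_k$ we also have $|\nabla_ig_s|\le\varepsilon/2$ when $x_i=k$, by \eqref{grad}. In that case $|\tilde G_k|\le2|G_k|/g_s$. So for all values of $N_k$,
\[|\tilde G_k|\le2(R+2)\chi_k\sqrt{N_k}+C',\]
where $C'$ depends on $k$, $T$ and $\varepsilon$ but not on $n$.

We have $\E|\beta_k|\to0$, and $\E[|\beta_k|\sqrt{N_k}]\le\|\zeta_k\|_2\sqrt{nv}+o(1)$. By \eqref{key}, therefore,
\[\limsup_n\E|\beta_k\tilde G_k|\le C(R+2)\Psi_k(T).\]
In \eqref{log}, the levels $k\ge m$ contribute $O(t/n)=o(1)$. By \eqref{dom} and \eqref{psi}, the reverse Fatou lemma applies to the other levels. It gives
\[\limsup_n\Pi(E_n)\le C(R+2)/\ln(1/\varepsilon).\]
Letting $\varepsilon\to0$ shows that $\Pi(E_n)\to0$.

\emph{Suppose that $\Pi(E_n)\to0$.} Fix $T_0$. Let $\mathbb P_x$ and $\bar{\mathbb P}_x$ be the laws on $[0,T_0]$ of the supermarket process and of the independent process, both started from $x$. Let $\mathcal E_n$ be the event that the state at time $T_0$ lies in $E_n$. Take $F=h$, and integrate in \eqref{duh} only up to time $t-T_0$. By \eqref{dom},
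\begin{equation}\label{old}
\pi^{\otimes n}(E_n)\le\int\bar{\mathbb P}_x(\mathcal E_n)\,\Pi(dx)+C\sum_k\int_{T_0}^\infty\Psi_k(T)\,dT+o(1).
\end{equation}
The middle term tends to 0 as $T_0\to\infty$. So it suffices to show that the first term tends to 0 for fixed $T_0$.

Let $\mathcal H(x)$ be the relative entropy of $\bar{\mathbb P}_x$ with respect to $\mathbb P_x$. It is the $\bar{\mathbb P}_x$-expectation of the time integral of
\[\sum_kN_k\big(\alpha\ln(\alpha/a)-\alpha+a\big),\qquad\text{where }\alpha=\alpha_0(k),\quad a=A(U_k,U_{k+1}).\]
Here $U_k$, $N_k$ and $\Delta_k$ refer to the current state. We claim that the $k$th term is at most $Cn(\Delta_k^2+\Delta_{k+1}^2)$. We may assume that $N_k\ge1$. Recall that $N_k\le nU_k$ and $a\ge\lambda U_k^{d-1}$.
\begin{itemize}
\item If $U_k\ge v/2$, the bracket is at most $(\alpha-a)^2/a$, and $|\alpha-a|\le CU_k^{d-2}(|\Delta_k|+|\Delta_{k+1}|)$. This gives the claim.
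\item If $U_k<v/2$, the bracket is at most $Cv^d/U_k$. So the term is at most $Cnv^d\le Cn\Delta_k^2$.
\end{itemize}
Since $\pi^{\otimes n}$ is stationary for the independent process, $\int\mathcal H\,d\pi^{\otimes n}\le CT_0$. By the first half of the proof, $\mathcal H$ is then bounded in probability under $\Pi$ as $n\to\infty$.

By stationarity, $\int\mathbb P_x(\mathcal E_n)\,\Pi(dx)=\Pi(E_n)\to0$. The entropy inequality
\[\bar{\mathbb P}_x(\mathcal E_n)\le\frac{\mathcal H(x)+\ln2}{\ln(1/\mathbb P_x(\mathcal E_n))}\]
now shows that $\bar{\mathbb P}_x(\mathcal E_n)\to0$ in $\Pi$-probability. So the first term in \eqref{old} tends to 0, as required.

Finally, if $\dtv(\Pi,\pi^{\otimes n})\to1$ along a subsequence, there would be sets with $\pi^{\otimes n}(E_n)\to0$ and $\Pi(E_n)\to1$ along it. We have shown that this is impossible.
\end{proof}

\end{document}
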